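\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\begin{document}

\title{On pseudoline arrangements with few ordinary points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if $n$ is odd, then any $n$ pseudolines that are not all concurrent determine at least $n/2-o(n)$ ordinary points. This is the asymptotic form of the \emph{Dirac--Motzkin conjecture} for an odd number of pseudolines. The previous best bound was $6n/13$, proved by Csima and Sawyer in 1993.

The result follows from an asymptotically tight lower bound on the number of vertices of even multiplicity, which we obtain by discharging. The case of even $n$ remains open.
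\end{abstract}

\section{Introduction}

An \emph{arrangement of pseudolines} is a finite family of simple closed curves in the real projective plane, every two of which have exactly one common point and cross at that point. We always assume that the curves are not all concurrent. The crossing points are the \emph{vertices} of the arrangement, and the \emph{multiplicity} of a vertex is the number of pseudolines through it. We write $t_k$ for the number of vertices of multiplicity $k$. Vertices of multiplicity two are \emph{ordinary points}, and those of multiplicity three are \emph{triple points}.

Melchior~\cite{Mel} deduced from Euler's formula that
\begin{equation}\label{eq:melchior}
t_2\ \ge\ 3+\sum_{k\ge4}(k-3)t_k ,
\end{equation}
and his proof applies to pseudolines. The Dirac--Motzkin conjecture~\cite{Dir,Mot} asserts that $n$ straight lines satisfy $t_2\ge n/2$ when $n$ is large. Kelly and Moser~\cite{KM} proved that $t_2\ge3n/7$, and Kelly and Rottenberg~\cite{KR} extended this bound to pseudolines. Csima and Sawyer improved the constant.

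\begin{theorem}[\cite{CS}]\label{thm:CS}
Every arrangement of $n>7$ pseudolines has at least $6n/13$ ordinary points.
\end{theorem}

Equality holds for McKee's example with $13$ lines~\cite{CM}. For straight lines the conjecture was settled by Green and Tao.

\begin{theorem}[\cite{GT}]\label{thm:GT}
If $n$ is sufficiently large, then every arrangement of $n$ straight lines has at least $n/2$ ordinary points, and at least $3\lfloor n/4\rfloor$ if $n$ is odd. These bounds are attained for even and for odd $n$, respectively.
\end{theorem}

Their proof uses cubic curves and does not apply to pseudolines. Lund, Purdy and Smith~\cite{LPS} showed that another conjecture of Dirac fails for pseudolines, and asked whether $n>13$ pseudolines can have fewer than $n/2$ ordinary points~\cite[Problem~5]{LPS}. We prove that for odd $n$ they cannot, up to a lower order term.

\begin{theorem}\label{thm:main}
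If $n$ is odd, then every arrangement of $n$ pseudolines has at least $n/2-o(n)$ ordinary points.
\end{theorem}

This is not a complete answer to their question. The term $o(n)$ comes from a compactness argument and is not explicit, and for even $n$ we do not improve Theorem~\ref{thm:CS}.

\paragraph{Vertices of even multiplicity.}
Denote by $n_M$ the number of pseudolines that contain no vertex of multiplicity greater than $M$. Theorem~\ref{thm:main} is a consequence of~\eqref{eq:melchior} and the following bound.

\begin{theorem}\label{thm:even}
Fix $M\ge3$. If $n$ is odd and an arrangement of $n$ pseudolines has $t_2\le n$, then
\[
t_2+t_4+t_6+\cdots\ \ge\ n_M-o(n).
\]
This bound is tight up to the term $o(n)$.
\end{theorem}

As in~\cite{GT}, the starting point is that by~\eqref{eq:melchior} almost all vertices are triple points. We often use the third pseudoline through a crossing point, as is done in the proofs of the Sylvester--Gallai theorem by descent (see~\cite{LS}). Such third pseudolines are dual to the blocking points of~\cite{DPT,Mat}, and our Lemma~\ref{lem:smooth} is related to the superlinear bound for blocking points in convex position that is discussed there. For an earlier use of discharging in line arrangements see~\cite{ABKPR}.

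\paragraph{Organization.}
Theorem~\ref{thm:even} is proved in Section~\ref{sec:even}, which takes up most of the paper. In Section~\ref{sec:ordinary} we deduce Theorem~\ref{thm:main} and explain where the parity of $n$ is needed.

\section{Proof of Theorem~\ref{thm:even}}\label{sec:even}

From now on we say \emph{line} instead of pseudoline. The plan is as follows. Each vertex of even multiplicity gives charges $+1$ and $-1$ alternately to the lines through it. On each line we add up the charges that are close together, and show that at least two nonzero sums remain on almost all of the $n_M$ lines. We then show that each vertex of even multiplicity accounts for at most two of these sums on average, unless a configuration that we call a star occurs many times. Finally, we rule out this possibility.

Suppose that the bound fails for a sequence of arrangements with $n\to\infty$. In particular, $n_M=\Omega(n)$. We fix a non-principal ultrafilter on the sequence. Limits are taken along it, and statements are understood to hold on one of its members. Thus every nonnegative quantity is either $o(n)$ or $\Omega(n)$. Moreover, a statement that holds for every constant $\eta>0$ also holds for $\eta=\eta(n)$ tending to zero sufficiently slowly. A set is \emph{large} if its size is $\Omega(n)$, and \emph{bounded} if its size is $O(1)$. \emph{Almost all} means all but $o(n)$, or all but $o(n^2)$ in the case of pairs.

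\begin{obs}\label{obs:threshold}
Every list of $O(n)$ numbers has a \emph{threshold} $w=o(n)$ with the following property: for every $\varepsilon>0$ there is $\eta>0$ such that at most $\varepsilon n$ entries lie in $(w,\eta n]$.
\end{obs}

\begin{proof}
Let $(g(\eta)+o(1))n$ be the number of entries that are at most $\eta n$. Take $w=\eta(n)n$, where $\eta(n)\to0$ so slowly that $(\inf g+o(1))n$ entries are at most $w$.
\end{proof}

Every larger $w'=o(n)$ is also a threshold, and only $o(n)$ entries lie in $(w,w']$.

A \emph{defect} is a pair consisting of a vertex that is not a triple point and a line through it. By~\eqref{eq:melchior} there are at most $6t_2\le6n$ defects. The non-triple vertices cut the lines into at most $7n$ open \emph{pieces}. The \emph{length} of a piece is its number of vertices.

Removing an additional pseudoline that contains no vertex gives an affine \emph{chart}. In a chart, the \emph{distance} $d(p,q)$ is the number of lines that do not have $p$ and $q$ strictly on the same side. It satisfies the triangle inequality. A \emph{convex set} is an intersection of half-planes bounded by lines of the arrangement. It is connected, and so is its intersection with any line. The \emph{hull} of a set is the intersection of the open half-planes containing it. A convex set is \emph{small} if it meets $o(n)$ lines. Two lines form four \emph{angles}, whose \emph{apex} is their crossing point.

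Color the faces in the chart black and white, so that adjacent faces have different colors. The two colors are interchangeable in all our statements.

\begin{obs}\label{obs:colors}
The color on a given side of a line does not change at a triple point. If two lines cross at a triple point, then the third line passes through the two angles whose sides have different colors on the inside.
\end{obs}

All non-triple vertices are \emph{marked}, and sometimes we mark a few triple points as well. A segment is \emph{clean} if it contains no marked vertex. It is \emph{black} on one side if the faces along it on that side are black at all its unmarked vertices.

\paragraph{Angles with two black sides.}
The sides of such an angle cannot stay close together unless there are many marked vertices. Set $\gamma=10^{-7}$.

\begin{lem}\label{lem:thin}
Let $a=a_0a_1$ and $b=b_0b_1$ be segments on the two sides of an angle, with vertices as endpoints, both black on the inside. Suppose that $a$ has $m$ vertices and that $d(a_0,b_0),d(a_1,b_1)\le\gamma m$. Then at least $\gamma^2m$ lines join $a$ to $b$ by a segment that is not clean.
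\end{lem}

\begin{proof}
Order both sides away from the apex. Let $x_1,\dots,x_m$ be the vertices of $a$, let $y_i$ be a vertex of $b$ nearest to $x_i$, and let $h_i=d(x_i,y_i)\ge2$.

Fix $s<t$, and let $D$ be the number of lines that join $x_sx_t$ to $y_sy_t$ by a segment that is not clean. Call $i\in[s,t]$ \emph{regular} if $x_i$ is unmarked and both other lines through it have clean segments from $x_i$ to $y_sy_t$. These segments are the \emph{chords} $F_i$ and $G_i$, and their endpoints on $b$ are $f_i<g_i$. On the side of the apex, $F_i$ is black and $G_i$ is white. A line is \emph{irregular} if it meets the hull of $x_s,x_t,y_s,y_t$ and contains no chord. At most $h_s+h_t$ lines meet this hull without crossing both $x_sx_t$ and $y_sy_t$. Hence the number $\pi$ of irregular lines is at most $2(h_s+h_t+D)$. We claim that
\begin{equation}\label{eq:widths}
\sum_{i\text{ regular}}h_i\le3300\,\pi^2 .
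\end{equation}

By the colors, the other line that crosses $b$ at $f_j$ leaves on the far side of $F_j$. Unless it is irregular, it contains a chord $G_k$ with $k>j$ and $g_k=f_j$. Thus the regular indices form at most $\pi$ chains. Along each chain the intervals $[f_i,g_i]$ follow one another while the indices decrease.

Call two regular indices $i<j$ \emph{tangled} if $g_i>f_j$. Let $I$ be the number of tangled pairs. Let $I_0$ count those with $f_i<f_j$ and $g_i<g_j$, let $I_2$ count those with $f_i>g_j$, and let $I_1=I-I_0-I_2$.

Map a pair $(i,j)$ counted by $I_0$ to the pair $(i',j')$ with $f_{i'}=g_i$ and $g_{j'}=f_j$. This map is injective, and its values are counted by $I_2$. It is undefined only if $i$ or $j$ is at the relevant end of its chain. Every point lies in at most $\pi$ of the open intervals $(f_k,g_k)$, so
\[
I_0\le I_2+2\pi^2 .
\]

In the interior of the angle there are at least $I_1+2I_2$ crossings between chords with the same letter, and exactly $I_0+I_1+2I_2$ between chords with different letters. By Observation~\ref{obs:colors}, the third line through a crossing of the first kind meets both $a$ and $b$ between the two chords. If it contains a chord, then this chord has the other letter, and we find two crossings of the second kind at the same point. An irregular line through $q$ crossings of the first kind is crossed by $q$ chords in each direction. These give at least $q^2/4$ tangled pairs, so $q\le2\sqrt I$. Therefore
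\[
I_0+I_1+2I_2\ \ge\ 2\bigl(I_1+2I_2-2\pi\sqrt I\bigr).
\]
The last two inequalities give $I_1+I_2\le2\pi^2+4\pi\sqrt I$. Hence $I\le6\pi^2+8\pi\sqrt I$, and so $I\le81\pi^2$.

The chord $F_i$ has at least $h_i/5$ vertices other than $x_i$. Each of them lies on another chord or on two irregular lines. Thus $\sum h_i\le5(8I+\pi^2)$, which proves~\eqref{eq:widths}.

Now let $m/3\le i\le2m/3$. Call $r$ \emph{good} if on each side of $i$ there is an index $k$ with $r/4\le|k-i|\le r$ and $h_k\le\gamma r$. The value $r=m$ is good. By repeated halving we find a good $r\ge2/\gamma$ such that $r/2$ is not good. Let $s<i<t$ be the two indices for $r$. At least $r/9$ indices $k\in[s,t]$ have $h_k>\gamma r/2$. If $D\le\gamma r$, then $\pi\le6\gamma r$, and~\eqref{eq:widths} gives
\[
(r/9-6\gamma r)\,\gamma r/2\le3300\,(6\gamma r)^2,
\]
which is false. So more than $\gamma r$ of the required lines cross $a$ at indices in $[i-r,i+r]$. These intervals cover the middle third of $[1,m]$, and hence have a disjoint subfamily of total length at least $m/10$. This gives at least $\gamma m/20$ lines.
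\end{proof}

\begin{lem}\label{lem:triangle}
Let $T$ be a closed triangle whose two legs are black and whose base is white on the inside. Let $D$ be the number of lines with a marked vertex in $T$. Let $X$ be the number of clean segments from leg to leg that are white on the side of the apex. Then $D\ge1$ and $X=O(D)$.
\end{lem}

\begin{proof}
Suppose that $D=0$. Take a minimal triangle in $T$ whose sides do not all have the same color on the inside. The third line at a corner with two different colors splits it into two triangles, one of which has the same property. Hence $D\ge1$.

Let $\beta=\gamma/100$, and suppose that $D<cX$ for a sufficiently small constant $c$. Choose vertices $a_1$ and $b_1$ on the two legs such that exactly $\lfloor\beta X\rfloor$ of the $X$ segments end beyond each of them. Two lines enter $T$ at an unmarked vertex $x$ of a leg. We call the one that is white on the side of the apex the \emph{outward} line. Call $x$ \emph{stray} if its outward line has a clean segment from $x$ to the interior of the base.

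Suppose that $N\ge\beta X$ stray vertices precede $a_1$. Let $x$ be stray, and let its outward line meet the base at $y$. By the colors, the third line at $y$ meets the same leg at a vertex $x'$ beyond $x$. If $yx'$ is clean, then it is not the outward line of $x'$, and that line is forced to meet the base. So $x'$ is stray, unless one of these two lines has a marked vertex in $T$. The map $x\mapsto x'$ is injective, and hence splits the stray vertices into at most $2D$ chains.

At most $2(N+X+2D)+3$ lines meet the leg before $a_1$, and the chains take at least $N-2D$ steps there. So one of these steps has $d(x,x')=O(D/\beta)$. The segment $yx$ crosses at least $\beta X/2$ of the $X$ segments, and the angle $xyx'$ has two black sides. Lemma~\ref{lem:thin} gives $D\ge\gamma^2\beta X/2$, a contradiction.

Thus fewer than $\beta X$ stray vertices precede $a_1$, and likewise for $b_1$. If $x$ precedes $a_1$ and its outward line meets the other leg before $b_1$, then neither line entering $T$ at $x$ separates $a_1$ from $b_1$. The same holds with the legs exchanged. It follows that $d(a_1,b_1)\le8\beta X+O(D)\le\gamma X/2$. Lemma~\ref{lem:thin}, applied to the segments from the apex to $a_1$ and $b_1$, gives $D\ge\gamma^2X/2$, again a contradiction.
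\end{proof}

\paragraph{Random points.}
Give every edge the weight $1/n^2$, and add $1/n$ if it has a non-triple endpoint. The total weight is at most $13$. A \emph{random point} is obtained by choosing an edge with probability proportional to its weight, and then a point in one of its two faces, each face with probability $1/2$. The \emph{measure} of a set is the probability that it contains the random point.

\begin{lem}\label{lem:witness}
For every $\lambda>0$ there is $\mu(\lambda)>0$ with the following property. Let $a$ and $b$ be segments on the two sides of an angle, each with at least $\lambda n$ vertices, both black on the inside. Suppose that they start at vertices $a_0,b_0$ with $d(a_0,b_0)=o(n)$, that both run away from the apex or both run toward it, and that their marked vertices lie on $o(n)$ lines. Then the points of the angle within distance $\lambda n$ of $a_0$ have measure at least $\mu(\lambda)$.

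This remains true if we are given a small convex set, and count only points that can be joined to $a$ inside the angle without meeting this set.
\end{lem}

\begin{proof}
Mark no triple points outside $a\cup b$, and let $m=\lambda n/10$. Follow each line from an unmarked vertex among the first $2m$ vertices of $a$ into the angle. Stop after $\gamma m/3$ vertices, at a non-triple vertex, or on the other side of the angle, whichever comes first. Call the line \emph{useful} if we do not stop on the other side. Along a useful line we traverse edges of total weight $\Omega(\lambda/n)$. It suffices to find $\Omega(\lambda n)$ useful lines. For the last assertion we then ignore the lines meeting the small set, and take the faces on the side away from it.

Consider the lines from the second $m$ vertices of $a$. By the triangle inequality, none of them stops beyond the far end of $b$. Those that stop on the other side of $b_0$ separate $a_0$ from $b_0$. So if none stops on $b$, then almost all of them are useful. If the line from $x$ stops at $y\in b$, then $d(x,y)\le\gamma m$. Lemma~\ref{lem:thin}, applied to $a_0x$ and $b_0y$, gives $\gamma^2m$ lines, almost all of which are useful.
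\end{proof}

We use the $\varepsilon$-net theorem~\cite{HW}: in a set system of bounded VC-dimension, a random sample of size $r$ meets every set of measure at least $C(\log r)/r$, with probability tending to one as $r\to\infty$. It applies to sets of points defined by a bounded number of lines. It also shows that $r$ random lines cut the plane into open cells of diameter $O(n(\log r)/r)$.

Two lines cut the projective plane into two \emph{lunes}. Given a finite set $Y$ of points in faces, call two lines equivalent if one of their lunes contains no point of $Y$. The equivalence classes are the \emph{bundles} of $Y$. Say that two lines cross \emph{$\eta$-smoothly} if they cross at an unmarked vertex and the following holds on each of them. Within $\eta n$ vertices of the crossing point, the marked vertices lie on $o(n)$ lines, and each side has the same color at all unmarked vertices. These notions do not depend on the chart.

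\begin{lem}\label{lem:smooth}
Suppose that we are given $\eta,\varepsilon>0$, a bounded set $Y_0$ of points in faces, and a partition of the lines into a bounded number of parts. There is a bounded set $Y\supseteq Y_0$ with the following property. Call the intersection of a part and a bundle a \emph{group}. Then all but $\varepsilon n$ lines lie in large groups $G$ in which at most $\varepsilon|G|^2$ pairs cross $\eta$-smoothly.
\end{lem}

\begin{proof}
Let $s(B)$ be the number of pairs in a bundle $B$ that cross smoothly. We first show that for every $\varepsilon'>0$ we can achieve $\sum_Bs(B)/|B|\le3\varepsilon'n$.

Choose $\eta>\lambda_1>\lambda_2>\cdots$ and bounded sets $Y_i\supseteq Y_0$ in turn. Here $Y_i$ meets every lune of measure at least $\mu(\lambda_i)$, and $\lambda_{i+1}$ is sufficiently small in terms of $\varepsilon'$ and $|Y_i|$. For some $i$, at most $\varepsilon'n$ pieces have length in $(2\lambda_{i+1}n,2\lambda_in]$. Let $Y=Y_i$.

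Suppose that two lines of $B$ cross smoothly at $x$. Apply Lemma~\ref{lem:witness} in a chart whose line at infinity passes just behind $x$. It shows that the two sides of their empty lune have different colors. Hence the third line through $x$ runs in this lune, and belongs to $B$. It forms an angle with equally colored sides with each of the two lines. Applying Lemma~\ref{lem:witness} in both directions from $x$, we see that its piece containing $x$ has length at most $2\lambda_in$.

A piece of a line of $B$ accounts for at most $|B|$ pairs. So the pieces longer than $2\lambda_{i+1}n$ contribute at most $\varepsilon'n$ to the sum. The bundles with fewer than $\varepsilon'n/2^{|Y|}$ lines also contribute at most $\varepsilon'n$. The shorter pieces account for at most $14\lambda_{i+1}n^2$ pairs, which contribute at most $\varepsilon'n$ in the remaining bundles.

Let $p$ be the number of parts. The groups $G\subseteq B$ with $|G|<\varepsilon|B|/(3p)$ contain at most $\varepsilon n/3$ lines. The other groups with more than $\varepsilon|G|^2$ smooth pairs contain at most $9p\varepsilon'n/\varepsilon^2$ lines. The lemma follows by taking $\varepsilon'$ small.
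\end{proof}

We also need a fact about four lines.

\begin{obs}\label{obs:crosses}
Suppose that four points lie in the four angles of the lines $x,y$, one in each, and that the lines $x'$ and $y'$ split these points as $x$ and $y$ do, respectively. Use the points to match the sides of $x$ with those of $x'$, and the sides of $y$ with those of $y'$. Then:
\begin{enumerate}
\item[(a)] $y'$ crosses $x$ and $x'$ in the same direction;
\item[(b)] if $c'=x'\cap y'$ lies in an open angle of $x,y$, then $c=x\cap y$ does not lie in the corresponding open angle of $x',y'$.
\end{enumerate}
\end{obs}

\begin{proof}
Think of $x,x'$ as horizontal and of $y,y'$ as vertical. The set above both $x$ and $x'$ is convex and has points on both sides of $y'$. So $y'$ meets it, and likewise meets the set below both. This proves~(a).

Suppose that each of $c,c'$ lies below and to the left of the lines through the other. Going up from $c'$, the line $y'$ meets $x$ to the right of $c$. So it crosses $y$ above $x'$ and below $x$. By symmetry this crossing is also above $x$, a contradiction.
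\end{proof}

\paragraph{Charging.}
Let $w\to\infty$ be a threshold for the lengths of the pieces and the multiplicities of the defects. A vertex is \emph{huge} if its multiplicity exceeds $w$, and a piece is \emph{short} if its length is at most $w$. A \emph{window} on a line is a maximal run of non-triple vertices that are not huge and are joined by short pieces, together with these pieces. It is \emph{wild} if a short piece joins it to a huge vertex, and \emph{tame} otherwise. It is \emph{odd} if it contains an odd number of vertices of even multiplicity.

\begin{prop}\label{prop:two}
There are at least $2n_M-o(n)$ tame odd windows.
\end{prop}

\begin{proof}
Each line is crossed by an even number $n-1$ of lines, so it contains an even number of vertices of even multiplicity. Thus each of the $n_M$ lines has an even number of odd windows, all of them tame.

Suppose that a large set of these lines have no odd window. Pass to a large subset $S$ in which each line has a bounded number of defects. When considering a pair of lines of $S$, mark the vertices in their windows. These vertices lie on $O(w)$ lines, and the colors along each of the two lines are the same before and after each window. Hence almost all pairs in $S$ cross $\frac1{10}$-smoothly. This contradicts Lemma~\ref{lem:smooth}, applied with $S$ as one of the parts.
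\end{proof}

We now fix a chart, whose line at infinity runs next to a random one of the $n_M$ lines. Consider a defect whose vertex is not huge, together with the first $\eta n$ vertices of the two adjacent pieces. This segment is cut at infinity with probability $O(\eta)$. Apply Markov's inequality for $\eta=4^{-i}$, $i=1,2,\dots$. It gives a chart such that for every $\varepsilon>0$ there is $\eta>0$ for which at most $\varepsilon n$ of these segments are cut.

Consequently, only $o(n)$ windows are cut at infinity. Also, every large set of tame windows has a large subset whose members lie on distinct lines and are followed, within the chart, by $\Omega(n)$ triple points in both directions.

Direct every edge so that its black face is on its left. A vertex gives a line through it the charge $+1$ if both edges of the line leave the vertex, $-1$ if both enter it, and $0$ otherwise. A vertex of odd multiplicity gives only zeros. Around a vertex of even multiplicity the charges alternate between $+1$ and $-1$. The nonzero charges also alternate along each line. So the total charge of a window is $\pm1$ if it is odd, and $0$ otherwise. A tame odd window is a \emph{source} if its charge is $+1$, and a \emph{sink} if it is $-1$.

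\paragraph{Discharging.}
Choose $\sqrt{n/w}$ lines at random, and call the open cells that they form \emph{sites}. The windows are crossed $O(wn)$ times in total. So we may assume that the chosen lines cross windows $o(n)$ times, and that every site has diameter at most $w_1$, where $w\le w_1=o(n)$.

Let $u$ be a source or a sink that is contained in a site, let $x$ be its line, and let $s$ be a side of $x$. Define $\rho(u,s)$ as the largest $m$ for which one of the following holds, or as $0$ if there is none.
\begin{enumerate}
\item[(i)] The site contains a window of the opposite charge, on a line $y$. Both windows extend by $m$ triple points in both directions to segments that avoid $x\cap y$, and the segment of $y$ lies on the side $s$.
\item[(ii)] The site contains a wild window that is joined, by a short piece within the chart, to a huge vertex of multiplicity at least $m$ lying strictly on the side $s$.
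\end{enumerate}
Let $w_2\ge w_1$ be a threshold for these numbers. We say that $u$ \emph{leans} to the side $s$ if $\rho(u,s)>w_2$.

Choose $\sqrt{n/w_2}$ new lines at random. Associate with each site the open cell $\Delta$ of these lines that contains a prescribed point of the site. We may assume that these cells have diameter $o(n)$. Shrink each $\Delta$ slightly to a closed disk with no vertex on its boundary.

\begin{prop}\label{prop:lean}
Only $o(n)$ windows lean to both sides. There is no large family of disjoint pairs, each consisting of a leaning source and a leaning sink of one site whose lines cross in its disk $\Delta$.
\end{prop}

\begin{proof}
Consider a large set of windows, each with a chosen side to which it leans. We claim that it has a large subset in which, for almost all pairs $(u,u')$, the window $u'$ lies on the chosen side of $u$. We may assume that the windows lie on distinct lines, that $\rho=\Omega(n)$ uniformly, and that the same one of~(i) and~(ii) applies to all of them.

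In case~(ii) there is a bounded number of huge vertices involved, so we may assume that there is just one. It lies on the chosen side of every $u$. Only $o(n)$ lines meet a given $u'$ or strictly separate it from this vertex, and the claim follows.

In case~(i), the two segments lie on the sides of an angle. The hull of the two windows is small, and it separates the two ends of this angle. As the charges are opposite, the two segments have equal colors on the inside at each end. By Lemma~\ref{lem:witness}, two random points lie in the angle and are separated in it by the hull, with probability $\Omega(1)$. So the same two points $p,q$ serve for a large subset. They lie on the chosen side of $u$ and in the angle of $u'$. The intersection of these two sets is connected, so it meets the hull belonging to $u'$. For almost all pairs the line of $u$ misses this hull, and the claim follows.

Applying the claim twice gives the first assertion. For the second, Lemma~\ref{lem:witness} lets us assume that the same four points lie in the four angles of every pair, and that all the sources, and likewise all the sinks, split them in the same way. We may also assume that the chosen sides correspond. Apply the claim to the sources and then to the sinks. The hull of the two windows of a pair and their crossing point is small. Hence we find two pairs that contradict Observation~\ref{obs:crosses}(b).
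\end{proof}

The last configuration that we have to exclude is the following. A \emph{star} consists of four lines and a small convex set, its \emph{core}, that contains their crossing points. Outside the core the lines form eight \emph{rays}, which bound eight unbounded cells of the four lines, called \emph{sectors}. We require that each ray begins with $\eta_0n$ triple points, where $\eta_0>0$ is a constant. We also require that along these \emph{clean parts} the two rays of each sector have the same color on the inside.

\begin{prop}\label{prop:stars}
There is no large family of stars in which no two stars share a line.
\end{prop}

We postpone the proof, and first complete the discharging. Consider the pairs consisting of a site and a line that has a non-triple vertex in it. Call such a pair \emph{exceptional} unless the following hold.
\begin{itemize}
\item The non-triple vertices of the line in the site are exactly those of one window, which is contained in the site.
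\item If this window is tame, then more than $4w_2$ triple points follow it in both directions, and the window and the first $w_2+1$ of these points on each side lie in $\Delta$.
\item If it is wild, then a short piece within the chart joins it to a vertex of multiplicity greater than $w_2$.
\end{itemize}
By the choice of the thresholds, and for suitable random samples, there are $o(n)$ exceptional pairs.

There are three kinds of bad configurations in a site: a window leaning to both sides; a pair as in Proposition~\ref{prop:lean}; and two sources and two sinks whose lines cross pairwise in $\Delta$ and whose charges alternate along the boundary of $\Delta$. A large disjoint family of the third kind would contain a large family of stars with no common lines. So by Propositions~\ref{prop:lean} and~\ref{prop:stars}, a maximal disjoint family of bad configurations has size $o(n)$. Declare the pairs given by its windows exceptional too.

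Fix a site. Let $e$ be the number of its vertices of even multiplicity, and let $z$ be the number of its exceptional lines. Let $S^+$ and $S^-$ be the sets of its sources and sinks on the other lines.

\begin{lem}\label{lem:site}
$|S^+|+|S^-|\le2e+3z$.
\end{lem}

\begin{proof}
Given point sets $A\ne\emptyset$ and $B$, let $H$ be the set of lines that have $A$ strictly on one side and $B$ strictly on the other. If two lines of $H$ cross at a vertex, then $A\cup B$ lies in one of their lunes, and every line in the other lune belongs to $H$. So the lines of $H$ through any vertex are consecutive, and together receive at most $1$ from it. Each line receives $-1$, $0$ or $1$ from the whole site. Hence
\begin{equation}\label{eq:interval}
|S^+|\le e+z,
\end{equation}
provided that $H$ contains the lines of $S^+$, no line of $S^-$, and no non-exceptional line with a wild window in the site. If there is no such wild window, then also $\bigl||S^+|-|S^-|\bigr|\le z$, since every vertex gives a total charge of zero. Note that if the lines of a source and a sink do not cross in $\Delta$, then each of the two windows leans toward the other.

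\smallskip\noindent\underline{Case 1:} Every window in $S^+\cup S^-$ leans. Then no source line crosses a sink line in $\Delta$. Let $B=\emptyset$, and let $A$ consist of the sinks and of a vertex of multiplicity greater than $w_2$ next to each non-exceptional wild window. No source line passes through such a vertex, since it would reach it after at most $w_1+3w\le4w_2$ triple points. Each source leans to only one side, so its line has all of $A$ on that side. If $A\neq\emptyset$, then~\eqref{eq:interval} follows, and otherwise $|S^+|\le z$. By symmetry, also $|S^-|\le e+z$.

\smallskip\noindent\underline{Case 2:} Some window, say a sink on a line $y_0$, does not lean. Then the site has no non-exceptional wild window, and $y_0$ crosses all the source lines in $\Delta$. Think of $y_0$ as horizontal. We may assume that $S^+\ne\emptyset$. Let $A$ be the shortest boundary arc of $\Delta$ above $y_0$ that contains the upper ends of the source lines, and let $B$ be the corresponding arc below.

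Suppose that a sink line $y$ meets both $A$ and $B$. The source lines that do not cross $y$ in $\Delta$ all lie on one side of it, say the left. Therefore the source line with the rightmost upper end and the one with the rightmost lower end both cross $y$, in opposite directions. Together with $y$ and $y_0$ they form a bad configuration of the third kind. So no sink line is in $H$, and~\eqref{eq:interval} holds. Since $|S^-|\le|S^+|+z$, the lemma follows.
\end{proof}

Sum Lemma~\ref{lem:site} over all sites and use Proposition~\ref{prop:two}. We get
\[
2n_M-o(n)\le2(t_2+t_4+t_6+\cdots),
\]
contrary to our assumption. It remains to prove Proposition~\ref{prop:stars}.

\paragraph{Stars.}
Suppose that we have a large family of stars with no common lines. Number the rays of each star cyclically from $1$ to $8$, and let sector $i$ lie between rays $i$ and $i+1$. For $1\le i\le4$, the line containing rays $i$ and $i+4$ has \emph{type} $i$. The \emph{center} of the star is the crossing point of its lines of types $3$ and $4$. Distances from a star are measured from its center.

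For every $\lambda>0$ there is a bounded set that contains, for each sector of each star, a point of the sector outside the core and within distance $\lambda n$ of the star. Indeed, partition the faces into a bounded number of sets of diameter at most $\lambda n/2$. By Lemma~\ref{lem:witness}, each sector has measure $\Omega(1)$ in one of these sets that comes within distance $\lambda n/2$ of the star. So it suffices to take a sufficiently fine net in each set. Fix one such point for each sector, and call it the \emph{$\lambda$-witness} of the sector.

A \emph{class} is a large subfamily in which all the stars have the same $(\eta_0/10)$-witnesses $y_1,\dots,y_8$ and the same color, say black, along the sides of sector $1$. A class exists by the pigeonhole principle. It remains a class under each of the $16$ rotations and reflections of the numbering.

By Observation~\ref{obs:crosses}(a), the direction in which two lines of different types cross is the same throughout a class. We think of the lines of type $1$ as horizontal, with ray $1$ pointing to the left, and of rays $2,3,4$ as pointing up, in this order from left to right. Going up, a line of type $j$ crosses a line of type $i$ from left to right whenever $2\le i<j\le4$. Ray $1$ is black on its upper side, and sector $3$ has black sides.

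\begin{obs}\label{obs:near}
Suppose that two points within distance $\lambda n$ of a star lie on opposite sides of one of its lines $\ell$. If a line $k$ has both points on one side, and the core is not contained in that side, then $k$ crosses $\ell$ within distance $3\lambda n$ of the star.
\end{obs}

\begin{proof}
The hull of the core and the two points meets at most $2\lambda n+o(n)$ lines. Its part on the given side of $k$ is connected, and so meets $\ell$. If the core lies on the other side of $k$, then the hull contains points of $\ell$ on both sides of $k$, and hence contains $k\cap\ell$. We will only need this case, and the case in which the other side of $k$ also contains two such points, where the same argument applies.
\end{proof}

In particular, suppose that two stars have the same $\lambda$-witnesses. Then any two of their lines of different types cross within distance $O(\lambda n)$ of both stars, and within distance $3\lambda n$ if each line misses the core of the other star. In a class, all such crossings lie in cores or in clean parts.

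Let $P$ be ray $1$ of a star of the class. Suppose that the core of a star $u$ lies below the line of $P$ and that its rays $3$ and $4$ cross $P$. Denote by $T(u,P)$ the triangle formed by these three lines. Its apex is the center of $u$. Its base is white on the inside, and its legs are black outside the core. We will show that many rays are bases of such triangles that contain almost no stars, and that these triangles require too many defects.

\begin{lem}\label{lem:bases}
Let $R$ be a bounded set of stars. Let $\mathcal T$ be a family of triangles $T(u,P)$, where $u\in R$ and the line of $P$ misses the cores of $R$. Suppose that whenever the base of $T(u',P')\in\mathcal T$ meets $T\in\mathcal T$, the line of $P'$ meets $T$ only in the clean part of $P'$, and no other base on $P'$ meets $T$. If $\bigcup\mathcal T$ contains $D$ defects, then $|\mathcal T|\le C_0D+o(n)$, where $C_0\ge1$ is an absolute constant.
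\end{lem}

\begin{proof}
For each $u\in R$, mark the vertices of its lines in its core. This adds $o(n)$ incidences between lines and marked vertices.

Let $T\in\mathcal T$, and consider the rays whose bases meet $T$. Each of them passes above the apex, since otherwise it would miss $T$. If it crosses the base of $T$, then it runs from there to one of the legs. Label the crossing point $\mathsf L$ if it runs to the right leg, and $\mathsf R$ otherwise. Label the left end of the base $\mathsf L$ and the right end $\mathsf R$. From left to right, some $\mathsf L$ is immediately followed by an $\mathsf R$. The two corresponding lines and the base form a triangle $T^*\subseteq T$.

The legs of $T^*$ are black on the inside. Its angle at the apex contains $y_3$, which lies above all the lines of type $1$. Any of our rays that meets $T^*$ crosses both of its legs, and is white on the side of the apex. Let $D(T)$ be the number of incidences between lines and marked vertices in $T^*$. By Lemma~\ref{lem:triangle}, $D(T)\ge1$ and only $O(D(T))$ bases meet $T^*$.

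Suppose that $T_1^*$ and $T_2^*$ have a common point. Join it to $y_3$ by a path inside both angles. Where the path first leaves $T_1^*\cap T_2^*$, the base of one triangle meets the other triangle. Direct an arc from the former to the latter. In this digraph $T$ has in-degree $O(D(T))$.

Choose a triangle whose out-degree is at most its in-degree, delete it with its neighbors, and repeat in the remaining digraph. The chosen triangles $T^*$ are disjoint, and each accounts for $O(D(T))$ deletions.
\end{proof}

The next lemma says that near a typical star, a region with few stars has few defects.

\begin{lem}\label{lem:matching}
For every class and every $\varepsilon>0$ there are constants $C,\eta>0$, a set $E$ of at most $\varepsilon n$ stars, and a map $\varphi$ from some of the defects to the class, such that:
\begin{itemize}
\item $\varphi$ is at most $C$-to-one, and each defect is at distance $o(n)$ from its image;
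\item $\varphi$ is defined on all but $\varepsilon n$ of the defects within distance $\eta n$ of a star outside $E$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(f(\eta,C)+o(1))n$ be the largest number of defects that can be mapped at most $C$-to-one to stars within distance $\eta n$. Let $f(C)=\inf_\eta f(\eta,C)$. This function is nondecreasing and at most $6$. So we can choose $C$ and then $\eta$ with $f(\eta,2C)\le f(C)+\varepsilon/2$. There is a map $\varphi$ with the first property whose domain has size $(f(C)-o(1))n$.

By K\H{o}nig's theorem, there are a set $N$ of defects and a set $E$ of stars that cover all the pairs at distance at most $\eta n$, with $|N|+2C|E|=(f(\eta,2C)+o(1))n$. Since $|\operatorname{dom}\varphi|\le|N\cap\operatorname{dom}\varphi|+C|E|$, we obtain $|N\setminus\operatorname{dom}\varphi|+C|E|\le\varepsilon n$.
\end{proof}

Let $P$ be ray $1$ of a star $v$. Call $P$ \emph{$(\eta,\kappa)$-exposed} if there is a set $U$ of at least $\kappa n$ stars of the class such that for every $u\in U$:
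\begin{itemize}
\item $T(u,P)$ exists and lies within distance $\eta n$ of $v$, and its base is at distance at least $\kappa n$ from $v$;
\item $T(u,P)$ contains the centers of only $o(n)$ stars of the class outside $U$.
\end{itemize}
Here the bound $o(n)$ is arbitrary, but is fixed in advance.

\begin{lem}\label{lem:exposed}
For every class and every $\varepsilon>0$ there is $\eta>0$ such that, for every $\kappa>0$, at most $\varepsilon n$ rays are $(\eta,\kappa)$-exposed.
\end{lem}

\begin{proof}
Suppose not. Let $\varepsilon'=\varepsilon/(1000C_0)$ and $\alpha=\lceil1000C_0/\varepsilon\rceil$.

\medskip\noindent\textbf{Step 1: Choosing scales.}
Apply Lemma~\ref{lem:matching} with $\varepsilon'$ to obtain $C$, $E$, $\varphi$ and $\eta_1\le\eta_0/100$. For $j=1,\dots,\alpha$ choose $\kappa_j\le\eta_j$ such that more than $\varepsilon n$ rays are $(\eta_j,\kappa_j)$-exposed, and set $\eta_{j+1}=\kappa_j/10$. Let $\mathcal P_j$ consist of those of these rays whose stars are not in $E$. The \emph{$j$-th stretch} of a ray is its part at distance between $\kappa_jn$ and $\eta_jn$ from its star.

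Let $\lambda=\kappa_\alpha/1000$. Partition the lines of type $1$ by the $\lambda$-witnesses of their stars and by membership in $\mathcal P_1,\dots,\mathcal P_\alpha$. Apply Lemma~\ref{lem:smooth} with $\lambda$ and $\varepsilon'$, where $Y_0$ consists of the $\lambda$-witnesses and $y_1,\dots,y_8$. We keep only the groups given by that lemma. They contain at least $\varepsilon n/3$ rays of each $\mathcal P_j$. No witness lies above one line of a group and below another.

If two lines of a group cross at distance between $\kappa_jn/2$ and $2\eta_jn$ from one of their stars, then they cross $\lambda$-smoothly. Otherwise their crossing point comes before both of their $j$-th stretches or after both. To see this, note that both stretches lie to the left of the line of type $2$ of either star. So for all but $\varepsilon'|G|^2$ pairs in a group $G$, exactly one of the two stretches lies above the other line.

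\medskip\noindent\textbf{Step 2: Finding nearly empty triangles.}
For each $j$ and each group in $\mathcal P_j$, choose a random ray $P_0$ of the group. Independently, choose a set $R$ of $K$ random stars, where $K$ is a sufficiently large constant. The assertions of this step hold together with probability at least $1-\varepsilon'$.

Let $U$ be the set that exposes $P_0$. Then $R$ meets $U$, and no triangle $T(u,P_0)$ with $u\in R\cap U$ contains the center of a star in $R\setminus U$. Every arrangement of pseudolines extends to a topological projective plane~\cite{GPWZ}. In such a plane, sweep the half-plane below the line of $P_0$ by the pseudolines through its point at infinity. The apex of a triangle with its base on $P_0$ is the last of its points to be swept. Let $u_0$ be the star of $R\cap U$ whose center is swept first. Then $T(u_0,P_0)$ contains no other center of $R$.

Let $Z_j$ be the union of these triangles over the groups in $\mathcal P_j$. The number of groups does not depend on $K$. So by the $\varepsilon$-net theorem, $Z_j$ contains at most $\varepsilon'n/C$ centers. The sides of the triangles lie on a bounded number of random lines, each drawn from a large set. These lines meet $o(n)$ cores, and weakly separate $o(n)$ defects from the centers of their images under $\varphi$. Hence $Z_j$ meets at most $2\varepsilon'n$ cores and contains at most $2\varepsilon'n+o(n)$ defects. Discard from $\mathcal P_j$ the rays whose cores meet $Z_j$, and those whose lines meet a core of $R$.

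\medskip\noindent\textbf{Step 3: Finding many bases.}
Let $P$ be a remaining ray in the group of $P_0$ whose line passes below the $j$-th stretch of $P_0$. Let $k$ be the line of type $2$ of the star of $P$. The base of $T(u_0,P_0)$ lies to the left of $k$. Hence the lines of its two legs stay to the left of $k$ below the base. If the core of $u_0$ is below the line of $P$, then $T(u_0,P)$ exists and is contained in $Z_j$.

Otherwise the core of $u_0$ lies between the two lines. Each $\lambda$-witness of $u_0$ is above both lines or below both. Sectors $2$ and $3$ of $u_0$ lie above the line of $P$, so their witnesses are above both. Similarly, the witnesses of sectors $6$ and $7$ are below both. By Observation~\ref{obs:near}, rays $3$ and $7$ of $u_0$ cross $P_0$ and $P$, respectively, within distance $3\lambda n$ of $u_0$. If the witness of sector $4$ is above both lines, then ray $4$ also crosses $P_0$ within this distance. If it is below both, then ray $6$ crosses $P$ within this distance.

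Call a triangle \emph{short at scale $j$} if it is formed by rays $3,4$ or rays $6,7$ of a star of $R$ and by a ray $Q$ numbered $1$, its corners are within distance $3\lambda n$ of that star, and its base is at distance between $\kappa_jn/2$ and $2\eta_jn$ from the star of $Q$. In the second case we have shown that $P$ or $P_0$ carries the base of a short triangle.

\medskip\noindent\textbf{Step 4: Counting.}
For a random $P$ in the group, the line of $P$ passes below the stretch of $P_0$ with probability nearly $1/2$. Whether a ray carries a short triangle depends only on $R$. So in expectation at least a fifth of the rays of each group are discarded, or carry a triangle inside $Z_j$, or carry a short triangle at scale $j$.

At most $3\varepsilon'n$ rays are discarded. By Lemma~\ref{lem:bases}, at most $3C_0\varepsilon'n$ of the others carry a triangle inside $Z_j$. Hence for each $j$, in expectation at least $\varepsilon n/20$ rays carry a short triangle at scale $j$. Select one triangle for each such ray and scale. For some $R$ this gives at least $\alpha\varepsilon n/20\ge50C_0n$ triangles, almost all on lines that miss the cores of $R$.

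A short triangle has diameter at most $7\lambda n$. So if it meets a base on a ray, then it is crossed by the clean part of that ray and meets no base on it of another scale. Apply Lemma~\ref{lem:bases} to the triangles formed by rays $3,4$, and with the reflected numbering to those formed by rays $6,7$. It shows that there are at most $12C_0n+o(n)$ triangles, a contradiction.
\end{proof}

We apply this lemma twice. The first application shows that equally numbered rays rarely cross near their stars.

\begin{lem}\label{lem:noncrossing}
Every class contains a class in which, for some $\theta>0$ and almost all pairs of stars, the two rays numbered $1$ do not cross within distance $\theta n$ of both stars.
\end{lem}

\begin{proof}
Let the class have at least $\delta n$ stars, and let $\varepsilon=\delta/1000$. Choose $\eta\le\eta_0/100$ that satisfies Lemmas~\ref{lem:matching} and~\ref{lem:exposed}, the latter for both numberings that keep ray $1$. Delete the stars of $E$. Delete also the stars whose ray $1$ is $(\eta,\kappa(n))$-exposed in one of the two numberings, where $\kappa(n)\to0$ so slowly that there are at most $2\varepsilon n$ of them. Throughout the proof, exposure refers to the original class.

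Use a bounded number $r$ of random lines to cut the plane into cells of diameter at most $\eta n/10$. Choose $\theta>0$ much smaller than $\eta$ and $\varepsilon/r$. Delete every star whose core and first $\theta n$ vertices on ray $1$ do not lie in one cell. Call a line \emph{bad for a cell} that contains a remaining star if one of the following holds:
\begin{itemize}
\item it has a defect in the cell on which $\varphi$ is not defined;
\item a segment of it, met by at most $4\theta n$ lines, leads from the cell to a non-triple vertex outside the cell.
\end{itemize}
The expected number of pairs of a line and a cell of the second kind is $O(\theta rn)$, and so is the expected number of newly deleted stars. We may thus assume that there are at most $2\varepsilon n$ bad pairs and that at most $\varepsilon n$ more stars were deleted.

Let $Y$ be a bounded set that contains $y_1,\dots,y_8$ and the $(\eta/100)$-witnesses, and meets every lune of measure at least $\min\{\mu(\theta),\theta/100\}$. A lune that misses $Y$ has no vertex of multiplicity at least $\theta n$ in its interior.

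Split the remaining stars into parts according to their cells and the bundles of their lines of type $1$. For each part, consider on the boundary of the cell (closed at infinity if necessary) the exit points of its rays numbered $1$, and the ends of the bad lines of its bundle. Call a boundary arc \emph{heavy} if it has at least one bad end for every ten exit points. The heavy arcs have a subcover in which no point is covered three times. So in total they contain at most $80\varepsilon n$ exit points. Hence in some part, the stars whose exit points lie in no heavy arc form a large set. We claim that this is the required class.

Otherwise $\Omega(n^2)$ pairs of its rays cross within distance $\theta n$ of both stars. Then for some constant $\kappa>0$ we can choose such a pair $P,P'$ with the following properties. Their crossing point $x$ is at distance at least $\kappa n$ from both stars. Their lines meet $o(n)$ cores and weakly separate $o(n)$ defects from the centers of their images. Finally, the open angle $W$ between the two rays beyond $x$ contains $s\ge\kappa n$ exit points of the part. Say that $W$ lies below $P$ and above $P'$.

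We show that $W$ contains $\Omega(n)$ centers within distance $\eta n/9$ of the two stars. This is clear if $s/3$ of the $s$ rays have their centers in $W$. If not, then at least $s/4$ of them enter $W$ inside the cell through the same side, say $P$. At each of these crossings both rays are black on the upper side. So the third line continues between them, belongs to their bundle, and leaves the cell inside $W$. By Lemma~\ref{lem:witness}, applied to this line and $P$, it reaches a non-triple vertex within $\theta n$ vertices. This vertex has multiplicity less than $\theta n$. The third lines are distinct, and at most $s/10$ of them are bad. Each of the others has a defect that lies in $W$, in the cell, and in the domain of $\varphi$. The images of these defects give the required centers.

Consider the stars $u$ with these centers whose cores miss the lines of $P$ and $P'$. The $(\eta/100)$-witness of sector $1$ of $u$ lies above both lines or below both. The witness of sector $2$ lies above both, and that of sector $7$ lies below both. By Observation~\ref{obs:near}, either ray $2$ of $u$ crosses $P$, or ray $8$ of $u$ crosses $P'$, within distance $3\eta n/100$ of $u$. By reflection we may assume that the former holds for a large set $U_0$ of stars.

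If a core lies in $W$, then rays $3$ and $4$ of its star stay above the line of $P'$, and so they cross $P$ beyond $x$. Let $U$ be the smallest set that contains $U_0$ and has the following property. Together with a star $v$, it contains every star whose core lies in $W$ and whose center lies in $T(v,P)$ but not in the core of $v$. Each $T(v,P)$ with $v\in U$ then contains $o(n)$ centers of stars outside $U$.

Rays $3$ and $4$ cannot cross a line of type $2$ from right to left. By induction, if $v\in U$ descends from $u\in U_0$, then the base of $T(v,P)$ lies between $x$ and ray $2$ of $u$. Moreover, $T(v,P)$ lies in the hull of this segment and the core of $u$. This hull is within distance $\eta n$ of the star of $P$. So $P$ is $(\eta,\kappa')$-exposed for a constant $\kappa'>0$, although its star was not deleted.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stars}]
Apply Lemma~\ref{lem:noncrossing} eight times, once for each ray. We obtain a class and a constant $\theta>0$ such that almost every star has only $o(n)$ \emph{partners}, that is, stars with an equally numbered ray crossing its own within distance $\theta n$ of both. Choose $\eta<\theta/10$ so that Lemma~\ref{lem:exposed} holds for all $16$ numberings, with $\varepsilon n$ less than $1/20$ of the size of the class. Split the class into parts according to the $(\eta/20)$-witnesses.

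Let $v$ and $u$ be stars of one part such that the lines of each miss the core of the other. Choose the numbering so that $u$ lies in sector $8$ of $v$. Then $u$ is below the line of type $1$ of $v$ and to the left of its line of type $4$. By Observation~\ref{obs:crosses}(b), $v$ does not lie in the same position with respect to $u$. After a reflection that fixes sector $8$, if necessary, $v$ lies to the right of the line of type $4$ of $u$. Hence rays $3$ and $4$ of $u$ cross ray $1$ of $v$, and the triangle they form lies within distance $\eta n$ of $v$.

For at most $\kappa n$ stars $u$, the base of this triangle comes closer than $\kappa n$ to $v$. So there are a numbering and a constant $\kappa>0$ with the following property. For at least $1/17$ of the stars $v$, with $P$ denoting ray $1$ of $v$, at least $2\kappa n$ stars $u$ satisfy the first condition in the definition of an $(\eta,\kappa)$-exposed ray.

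Call a star \emph{typical} if it has $o(n)$ partners and its lines meet $o(n)$ cores. For a suitable bound $o(n)$, which does not depend on $\eta$, almost all stars are typical. Let $v$ be typical and as above, and let $U$ consist of the typical stars that satisfy the first condition.

Let $u\in U$, and let $u'$ be a star with its center in $T(u,P)$. With $o(n)$ exceptions, $u'$ is typical, it is not a partner of $u$, its lines miss the core of $u$, and its core lies in the interior of $T(u,P)$. Its ray $3$ then cannot leave the triangle through ray $3$ of $u$. It cannot leave through ray $4$ of $u$ either, since this is the wrong direction. The same argument applies to its ray $4$. So $T(u',P)\subseteq T(u,P)$ and $u'\in U$.

Thus $P$ is $(\eta,\kappa)$-exposed. This holds for more than $1/20$ of the stars, contrary to the choice of $\eta$.
\end{proof}

This completes the proof of the bound in Theorem~\ref{thm:even}.

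\paragraph{A tight example.}
Take a cyclic subgroup of order $n$ of a real elliptic curve (see~\cite{GT}). No four of its points are collinear, and a line through exactly two of them is tangent to the curve at one of the two. So the dual arrangement has only ordinary and triple points, and satisfies $t_2\le n=n_M$.

\section{The number of ordinary points}\label{sec:ordinary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $t_2\le n$. Fix $M\ge3$. At most $\sum_{k>M}kt_k$ pseudolines contain a vertex of multiplicity greater than $M$. Hence Theorem~\ref{thm:even} gives
\[
n-o(n)\ \le\ t_2+\sum_{4\le k\le M}t_k+\sum_{k>M}(k+1)t_k
\ \le\ t_2+\Bigl(1+\frac4{M-2}\Bigr)\sum_{k\ge4}(k-3)t_k .
\]
By~\eqref{eq:melchior}, the right-hand side is at most $\bigl(2+\frac4{M-2}\bigr)t_2$. Since $M$ is arbitrary, $t_2\ge n/2-o(n)$.
\end{proof}

\paragraph{Remark.}
The parity of $n$ is used only in Proposition~\ref{prop:two}. For even $n$ a pseudoline may have a single odd window, and a further argument would be needed to reach $n/2$. For odd $n$, Theorem~\ref{thm:main} and the examples in Theorem~\ref{thm:GT} show that the minimum number of ordinary points lies between $n/2-o(n)$ and $3n/4$. We do not know whether pseudolines can have fewer ordinary points than straight lines in this case.

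\end{document}
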